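\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\title{A cycle criterion for factor-balanced $S$-adic languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\begin{abstract}
Poirier and Steiner proved that the language of a proper sequence of substitutions is factor-balanced as soon as all its levels are letter-balanced.
We determine the exact condition that replaces properness.
For an everywhere growing sequence of finite alphabet rank, all levels are factor-balanced if and only if one specified level is letter-balanced and a certain limit of extension graphs is a forest.
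Neither primitivity nor recognizability is needed, and the growth assumption can be relaxed.
We deduce a criterion for an arbitrary non-erasing substitution, and we give a uniform version in the linearly recurrent case.
On unbounded alphabets, we obtain one sufficient and one necessary condition, and we show that graphs and incidence matrices no longer decide the question.
\end{abstract}

\maketitle

\section{Introduction}
Morse and Hedlund~\cite{MH40} showed that two Sturmian factors of equal length, taken from the same sequence, contain each letter equally often up to an error of~$1$.
If any bounded error is allowed, one speaks of a letter-balanced language.
If every word is counted in this way, with a bound that may depend on the word, one speaks of a factor-balanced language.
The Thue--Morse language has the first property but not the second~\cite{BC19}.
We describe what separates the two properties for languages generated by a sequence of substitutions.

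For a primitive substitution, it is enough to test the words of length~$2$~\cite{Ada03}.
Letters are enough for dendric languages~\cite{BC19} and for primitive, proper, unimodular sequences of substitutions~\cite{BCDLPP21}.
Our starting point is the main theorem of Poirier and Steiner \cite[Theorem~4.1]{PS22}: a left or right proper sequence with infinitely many letter-balanced levels has a factor-balanced language.
Without properness, they assume balancedness for length~$2$.
For linearly recurrent words, Espinoza, Popoli and Stipulanti~\cite{EPS26} work with the weaker property of decisiveness, also obtain bounds that are uniform in the word, and ask for necessary conditions; see \cite{Bow26} for a sequel on Arnoux--Rauzy words.
Berth\'e, Cecchi Bernales and Espinoza~\cite{BCE26} describe functions of bounded discrepancy by means of coboundaries, which they relate to the connected components of the extension graph of the empty word.

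We show that the passage from letters to factors is governed by the \emph{cycles} of this graph.
The graphs of the different levels have an inverse limit~$\Gamma_\infty$.
For an everywhere growing sequence of finite alphabet rank, our main result, Theorem~\ref{t:main}, states that
\[
\text{all levels are factor-balanced} \iff \text{all levels are letter-balanced and $\Gamma_\infty$ is a forest}.
\]
A single level, read off from the incidence matrices, suffices on the right-hand side, and it is enough that some letter of positive frequency grows (Proposition~\ref{p:finite}).
The sufficient condition that we prove along the way holds on arbitrary alphabets and gives back the theorem of~\cite{PS22}.
For recognizable primitive sequences, the criterion applies to the bottom level alone (Corollary~\ref{c:rec}).
This corollary and its uniform counterpart, Theorem~\ref{t:uniform}, provide converses of the kind asked for in \cite[Section~2]{EPS26}.
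It is natural to hope that the rank assumption can be removed as well. Theorem~\ref{t:walks} shows that it cannot.

The graph that we use is not new.
For a primitive aperiodic substitution, it is the subcomplex by which Barge and Diamond~\cite{BD08} compute the cohomology of the tiling space, a method extended to sequences of substitutions by Rust~\cite{Rus16}.
In that stationary case, our criterion can also be extracted from \cite{BD08} and the description of asymptotically negligible classes in~\cite{CS06}.
Such an argument uses eigenvalues, which are not available for general sequences.
We use instead a word of almost extremal discrepancy, in the spirit of the Gottschalk--Hedlund theorem~\cite{GH55}.
The use of acyclic extension graphs to count words by shorter ones comes from~\cite{BC19}.

Section~\ref{sec:bal} contains the definitions and the basic inequality.
In Section~\ref{sec:sub}, we introduce the graphs and follow them under one substitution.
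The main results are in Section~\ref{sec:sadic}, and Section~\ref{sec:walks} gives the example on unbounded alphabets.

\section{Balancedness} \label{sec:bal}
Alphabets are finite.
We write $|w|$ for the length of a word~$w$, $|w|_v$ for the number of occurrences of a non-empty word $v$ in~$w$, and $\cF(\cL)$ for the set of factors of the words in~$\cL$.
Throughout, a \emph{language} is an infinite set $\cL \subseteq A^*$ with $\cF(\cL) = \cL$; finite sets are trivially balanced.
It is \emph{$C$-balanced w.r.t.~$v$} if $\big||w|_v - |w'|_v\big| \le C$ whenever $w,w' \in \cL$ have the same length, and \emph{balanced w.r.t.~$v$} if this holds for some~$C$.
It is \emph{letter-balanced} (resp.\ \emph{factor-balanced}) if it is balanced w.r.t.\ each letter (resp.\ each word), and \emph{letter-$C$-balanced} (resp.\ \emph{factor-$C$-balanced}) if the constant $C$ works for all of them.

We call $v$ \emph{persistent} in $\cL$ if $\sup_{w\in\cL} |w|_v = \infty$.
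There are persistent words of each length, and non-empty factors of persistent words are persistent.
We say that $v$ has \emph{bounded gaps} if it occurs in all sufficiently long words of~$\cL$, and that $\cL$ is \emph{uniformly recurrent} if all its non-empty words have bounded gaps.
The symbol $O(1)$ denotes a quantity that is bounded as $w$ runs through the language under consideration.
Clearly, $|w|_v = \mu\,|w| + O(1)$ implies balancedness w.r.t.~$v$.
The converse is well known; cf.\ \cite{Ada03,PS22}.

\begin{lemma} \label{l:freq}
If $\cL$ is $C$-balanced w.r.t.~$v$, then there is $\mu_v \ge 0$ such that
\[
f_v(w) := |w|_v - \mu_v\,(|w|-|v|+1)
\]
satisfies $|f_v(w)| \le C$ for all $w \in \cL$ with $|w| \ge |v|-1$.
If moreover $v$ is persistent, then $\mu_v > 0$ and $v$ has bounded gaps.
\end{lemma}

\begin{proof}
Let $m^-(N)$ and $m^+(N)$ be the minimum and the maximum of $|w|_v$ over the words $w \in \cL$ of length $N+|v|-1$.
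Then $m^-$ is superadditive, $m^+$ is subadditive, and $m^+ - m^- \le C$.
By Fekete's lemma, $\sup_N m^-(N)/N = \inf_N m^+(N)/N =: \mu_v$, so $m^-(N) \le \mu_v N \le m^+(N)$.
Both statements follow.
\end{proof}

All our necessary conditions come from the next inequality.

\begin{lemma} \label{l:cycle}
Let $\cL$ be balanced w.r.t.~$v$.
Let $w_e = x_e p_e y_e \in \cL$, $e \in E$, be finitely many words, and let $z \in \ZZ^E$ satisfy $\sum_{e:\,x_e=x} z_e = \sum_{e:\,y_e=x} z_e = 0$ for every word~$x$.
Suppose that a word $u$ with $|u| \ge |v|$ occurs in every $x_e$ and every~$y_e$, and that $|f_v| \le M$ on all factors of the $w_e$ of length at least~$|v|$.
Then
\[
\Big|\sum_{e\in E} z_e\, f_v(w_e)\Big| \le \big(M - |f_v(u)|\big) \sum_{e\in E} |z_e|.
\]
\end{lemma}

\begin{proof}
Fix $e$ and put $N = |w_e|-|v|+1$.
For $0 \le i \le N$, let $S_i$ be the value of $f_v$ on the prefix of $w_e$ of length $i+|v|-1$; in particular $S_0 = 0$.
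For $i < j$, the difference $S_j - S_i$ is the value of $f_v$ on the factor of length $j-i+|v|-1$ that starts after $i$ letters.
Hence $|S_j - S_i| \le M$ for all $i,j$.

Now let the first occurrences of $u$ in $x_e$ and in $y_e$ start after $i$ and $j$ letters of~$w_e$, respectively, and put $t = |u|-|v|+1$.
Since $S_{i+t}-S_i = S_{j+t}-S_j = f_v(u)$, we have
\[
S_{j+t} - S_i = f_v(u) + (S_j-S_i), \qquad S_{i+t} - S_j = f_v(u) - (S_j-S_i).
\]
Both numbers are at most $M$ in absolute value, so $|S_j-S_i| \le M - |f_v(u)|$.
In the decomposition $f_v(w_e) = S_i + (S_j-S_i) + (S_N-S_j)$, the first term depends only on $x_e$ and the last one only on~$y_e$.
These terms cancel in $\sum_e z_e f_v(w_e)$.
\end{proof}

\section{Substitutions} \label{sec:sub}
A \emph{substitution} is a morphism $\sigma: A^* \to A'^*$ that erases no letter.
As in~\cite{PS22}, $\|\sigma\|$ and $\langle\sigma\rangle$ are the largest and the smallest length of the image of a letter, $\cM_\sigma = (|\sigma(a)|_b)_{b\in A',a\in A}$ is the incidence matrix, and $\sigma$ is left (resp.\ right) \emph{proper} if the images of all letters have the same first (resp.\ last) letter.

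A \emph{marking} of a language $\cL \subseteq A^*$ is a set $B \subseteq A$ such that only finitely many words of $\cL$ contain no letter of~$B$.
The main case is $B = A$; smaller sets serve to skip letters that do not grow.
A \emph{link} is a word $apb$ with $a,b \in B$ and $p \in (A \setminus B)^*$.
The graph $\Gamma = \Gamma(\cL,B)$ has two vertices $a^-$ and $a^+$ for each $a \in B$.
Its edges are the persistent links, and $apb$ joins $a^-$ to~$b^+$.
It is finite and bipartite, and two parallel edges count as a cycle.
If $B = A$ and $\cL$ is uniformly recurrent, then $\Gamma$ is the extension graph of the empty word.

A \emph{circulation} is an integer vector $z = (z_e)$, indexed by the edges, whose entries add up to zero at every vertex.
Thus
\begin{equation} \label{e:cancel}
\sum_{e = apb} z_e\, \big(\alpha(a) + \beta(b)\big) = 0 \qquad \text{for all } \alpha,\beta: B \to \RR.
\end{equation}
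We identify a cycle with the circulation that puts alternating signs on its edges; then $\sum_e |z_e| \le 2\,\#B$.
Every circulation is an integer combination of cycles.
If a function $g$ on the edges satisfies $\sum_e z_e\, g(e) = 0$ for all cycles~$z$, then $g(apb) = \alpha(a) + \beta(b)$ for some $\alpha,\beta$ bounded by $2\,\#B \max|g|$, as one sees by defining them along a spanning forest.

For a substitution $\tau$ defined on~$A^*$, a circulation $z$ and a word~$v$, we put
\[
I_\tau(z,v) := \sum_e z_e\, |\tau(e)|_v.
\]

\begin{proposition} \label{p:suff}
Let $\cL$ be letter-$C$-balanced with marking~$B$, and let $|\tau(a)| \ge |v|-1$ for all $a \in B$.
If $I_\tau(z,v) = 0$ for all circulations~$z$, then $\cF(\tau(\cL))$ is balanced w.r.t.~$v$.

If $B = A$ and all words of length $2$ in $\cL$ are persistent, then the balance constant is bounded in terms of $\#A$, $C$, $\|\tau\|/\langle\tau\rangle$ and $G := \max\{|\tau(w)|_v : w \in \cL,\, |w| \le 2\}$.
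\end{proposition}

\begin{proof}
Choose $\alpha,\beta$ with $|\tau(apb)|_v = \alpha(a)+\beta(b)$ for all edges~$apb$.
Write $w \in \cL$ as $p_0 a_1 p_1 \cdots a_r p_r$ with $a_i \in B$ and $p_i \in (A\setminus B)^*$; the $p_i$ have bounded length.
No occurrence of $v$ in $\tau(w)$ covers some $\tau(a_i)$ together with a letter on each side of it.
Therefore
\[
|\tau(w)|_v = \sum_{i=1}^{r-1} |\tau(a_i p_i a_{i+1})|_v - \sum_{i=2}^{r-1} |\tau(a_i)|_v + O(1).
\]
The finitely many links of $\cL$ that are not persistent occur boundedly often in~$w$.
With $\psi(a) = \alpha(a)+\beta(a)-|\tau(a)|_v$, we obtain $|\tau(w)|_v = \sum_{a\in B} \psi(a)\,|w|_a + O(1)$.
Lemma~\ref{l:freq} now gives
\begin{equation} \label{e:kappa}
|\tau(w)|_v = \kappa\,|w| + O(1), \qquad |\tau(w)| = \kappa'\,|w| + O(1),
\end{equation}
where $\kappa = \sum_{a\in B} \psi(a)\mu_a$ and $\kappa' = \sum_{a\in A} |\tau(a)|\,\mu_a \ge \langle\tau\rangle$.
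Hence $|x|_v - \frac{\kappa}{\kappa'}|x|$ is bounded for $x \in \tau(\cL)$.
It is then bounded on $\cF(\tau(\cL))$, whose words arise from those of $\tau(\cL)$ by deleting fewer than $\|\tau\|$ letters at each end.

In the situation of the last statement, $\kappa$ and the first error in~\eqref{e:kappa} are bounded in terms of $\#A$, $C$ and~$G$.
The second error is at most $\#A\,C\,\|\tau\|$, and it gets multiplied by $|\kappa|/\kappa' \le |\kappa|/\langle\tau\rangle$.
Deleting the ends changes $|x|_v$ by at most $2G$ and $|x|$ by at most~$2\|\tau\|$.
\end{proof}

Let now $\cL' = \cF(\sigma(\cL))$, and let $B, B'$ be markings of $\cL,\cL'$.
We say that $\sigma$ \emph{respects the markings} if $\sigma(a)$ contains a letter of $B'$ exactly when $a \in B$.
For $a \in B$, let $a_{\mathrm{f}}$ and $a_{\mathrm{l}}$ be the first and the last marked letter of~$\sigma(a)$.
Set $\pi(a^-) = a_{\mathrm{l}}^-$ and $\pi(a^+) = a_{\mathrm{f}}^+$.
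For an edge $e = apb$, let $\pi(e)$ be the factor of $\sigma(e)$ that runs from the last marked letter of $\sigma(a)$ to the first marked letter of~$\sigma(b)$.
This is a persistent link, so $\pi$ is a graph morphism $\Gamma(\cL,B) \to \Gamma(\cL',B')$, and the construction is compatible with composition.
It maps a circulation $z$ to the circulation $\pi z$ given by $(\pi z)_{e'} = \sum_{\pi(e)=e'} z_e$.

\begin{lemma} \label{l:push}
Let $\sigma$ respect the markings, and let $z$ be a circulation on $\Gamma(\cL,B)$. Then
\begin{enumerate}
\item[(a)] $I_\sigma(z,e') = (\pi z)_{e'}$ for every edge $e'$ of $\Gamma(\cL',B')$,
\item[(b)] $\sum_{c\in B'} I_\sigma(z,c) = 0$,
\item[(c)] $I_{\tau\circ\sigma}(z,v) = I_\tau(\pi z,v)$ if $|\tau(c)| \ge |v|-1$ for all $c \in B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e = apb$.
The marked letters of $\sigma(e)$ are those of $\sigma(a)$ and those of~$\sigma(b)$.
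The links in $\sigma(e)$ are those in~$\sigma(a)$, those in~$\sigma(b)$, and~$\pi(e)$.
With~\eqref{e:cancel}, this gives (b) and~(a).
For~(c), write $\sigma(e) = x\,\pi(e)\,y$, where $x$ depends only on~$a$, and $y$ only on~$b$.
By the assumption on~$\tau$,
\[
|\tau(\sigma(e))|_v = |\tau(\pi(e))|_v + \big(|\tau(x a_{\mathrm{l}})|_v - |\tau(a_{\mathrm{l}})|_v\big) + \big(|\tau(b_{\mathrm{f}}\, y)|_v - |\tau(b_{\mathrm{f}})|_v\big),
\]
and \eqref{e:cancel} applies again.
\end{proof}

\section{$S$-adic languages} \label{sec:sadic}
Let $\bsigma = (\sigma_k)_{k\ge0}$, $\sigma_k: A_{k+1}^* \to A_k^*$, and $\sigma_{[k,n)} = \sigma_k \circ \cdots \circ \sigma_{n-1}$.
A \emph{tower} over $\bsigma$ is a sequence of languages $\cL_k \subseteq A_k^*$, its \emph{levels}, with $\cL_k = \cF(\sigma_k(\cL_{k+1}))$ for all~$k$.
The standard example consists of the languages $\cL_{\bsigma}^{(k)}$ of~\cite{PS22}, formed by the words that occur in $\sigma_{[k,n)}(A_n)$ for infinitely many~$n$.
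We write $\cL_{\bsigma} = \cL_{\bsigma}^{(0)}$, and $\cL_\sigma$ if all $\sigma_k$ are equal to~$\sigma$.
Another example is given by the factors of infinite words with $x^{(k)} = \sigma_k(x^{(k+1)})$.

A \emph{contraction} of a tower keeps the levels $k_0 < k_1 < \cdots$ and composes the substitutions between them.
By \cite[Proposition~3.2 and Theorem~3.4]{PS22}, letter-balancedness and factor-balancedness pass from $\cL_{k+1}$ to~$\cL_k$.
Hence each of them holds at all levels if it holds at infinitely many, and contraction does not affect this.
Erasing morphisms are allowed in~\cite{PS22}, but the proper and the everywhere growing sequences considered there have non-erasing contractions.

A tower is \emph{marked} if its levels have markings~$B_k$, respected by all~$\sigma_k$, such that
\[
\lim_{n\to\infty}\, \min_{a\in B_n} |\sigma_{[0,n)}(a)| = \infty.
\]
The levels from $k$ on then form a marked tower as well.
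If $\bsigma$ is \emph{everywhere growing}, i.e., $\langle\sigma_{[0,n)}\rangle \to \infty$, we always take $B_k = A_k$.
A marked tower has \emph{finite rank} if $\liminf_k \#B_k < \infty$.

Put $\Gamma_k = \Gamma(\cL_k,B_k)$, and let $\pi_k: \Gamma_{k+1} \to \Gamma_k$ and $\pi_{[k,n)}: \Gamma_n \to \Gamma_k$ be induced by $\sigma_k$ and~$\sigma_{[k,n)}$.
The vertices (resp.\ edges) of the \emph{limit graph} $\Gamma_\infty$ are the sequences $(x_k)_{k\ge0}$ of vertices (resp.\ edges) with $\pi_k(x_{k+1}) = x_k$.
The tower is \emph{acyclic} if for each $k$ there is $n > k$ such that $\pi_{[k,n)} z = 0$ for all circulations $z$ on~$\Gamma_n$.

We first show that balancedness forces short cycles to become invisible.

\begin{proposition} \label{p:nec}
In a marked tower, let $\cL_0$ be letter-balanced and balanced w.r.t.~$v$, and let all persistent words of $\cL_0$ have bounded gaps.
Fix $R \ge 1$.
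Then, for all large~$n$, every circulation $z$ on $\Gamma_n$ with $\sum_e |z_e| \le R$ satisfies $I_{\sigma_{[0,n)}}(z,v) = 0$.
\end{proposition}

\begin{proof}
Let $M$ be the supremum of $|f_v|$ over the persistent words of $\cL_0$ of length at least~$|v|$.
Given $\varepsilon > 0$, choose such a word $u$ with $|f_v(u)| \ge M - \varepsilon$.
Write $\tau = \sigma_{[0,n)}$.
If $n$ is large, then $u$ occurs in $\tau(a)$ and in $\tau(b)$ for every edge $apb$ of~$\Gamma_n$, since $u$ has bounded gaps.
The words $\tau(a)\tau(p)\tau(b)$ are persistent in~$\cL_0$, so Lemma~\ref{l:cycle} applies to them.
As $\sum_e z_e = 0$, it gives
\begin{equation} \label{e:small}
\big| I_\tau(z,v) - \mu_v\, s \big| \le \varepsilon R, \qquad \text{where } s = \sum_e z_e\, |\tau(e)|.
\end{equation}
For large~$n$, the same inequality holds with each letter $c \in B_0$ in place of~$v$.
Summing over $c$ and using Lemma~\ref{l:push}(b), we get $|s| \sum_{c\in B_0} \mu_c \le \varepsilon R\, \#B_0$.
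Here $\sum_{c\in B_0} \mu_c > 0$ because $B_0$ is a marking.
If $\varepsilon$ was chosen small enough, then the integer $s$ vanishes, and by~\eqref{e:small} so does the integer $I_\tau(z,v)$.
\end{proof}

\begin{theorem} \label{t:main}
For a marked tower, in particular for any tower over an everywhere growing sequence, consider the following statements.
\begin{enumerate}
\item[(i)] All levels are letter-balanced and the tower is acyclic.
\item[(ii)] All levels are factor-balanced.
\item[(iii)] All levels are letter-balanced and $\Gamma_\infty$ is a forest.
\end{enumerate}
Then {\rm (i)} implies {\rm (ii)}, and {\rm (ii)} implies {\rm (iii)}.
In finite rank, the three statements are equivalent.
\end{theorem}

\begin{proof}
Assume~(i).
This property survives the removal of the first levels, so it suffices to treat~$\cL_0$.
Given~$v$, choose $k$ with $|\sigma_{[0,k)}(a)| \ge |v|-1$ for all $a \in B_k$, and then $n$ as in the definition of acyclicity.
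By Lemma~\ref{l:push}(c), we have $I_{\sigma_{[0,n)}}(z,v) = I_{\sigma_{[0,k)}}(\pi_{[k,n)}z,v) = 0$ for all circulations $z$ on~$\Gamma_n$.
Proposition~\ref{p:suff}, applied to~$\cL_n$, shows that $\cL_0$ is balanced w.r.t.~$v$.

Assume~(ii), and suppose that $\Gamma_\infty$ has a cycle of length~$R$.
Its projection to $\Gamma_n$ is a circulation $z^{(n)}$ with $\sum_e |z^{(n)}_e| \le R$, and $\pi_{[k,n)} z^{(n)} = z^{(k)}$.
For some~$k$, the $R$ edges have distinct projections, so $z^{(k)}_e \ne 0$ for an edge $e$ of~$\Gamma_k$.
By Lemma~\ref{l:push}(a), $I_{\sigma_{[k,n)}}(z^{(n)},e) \ne 0$ for all $n > k$.
This contradicts Proposition~\ref{p:nec} for the tower starting at level~$k$, whose hypotheses hold by Lemma~\ref{l:freq}.

Finally, let $\#B_n \le d$ for infinitely many~$n$, and suppose that the tower is not acyclic.
Then there is $k$ such that each~$\Gamma_n$, $n > k$, has a cycle $z$ with $\pi_{[k,n)} z \ne 0$.
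A closed walk defines a circulation, each traversal of an edge counting $+1$ or $-1$ according to its direction.
Let $W_n$ be the finite set of closed walks in $\Gamma_n$ of length at most $2d$ whose circulation has non-zero image in~$\Gamma_k$.
Then $\pi_n$ maps $W_{n+1}$ into~$W_n$, and infinitely many $W_n$ are non-empty.
K\H{o}nig's lemma gives a closed walk in $\Gamma_\infty$ with non-zero circulation, so $\Gamma_\infty$ is not a forest.
Thus (iii) implies~(i).
\end{proof}

The known sufficient conditions are ways of being acyclic.
Let $\bsigma$ be everywhere growing.
If the junction $\pi_k(ab)$ depends only on~$a$, or only on~$b$, then $\pi_k z = 0$ for all~$z$ by~\eqref{e:cancel}.
This is the case when $\sigma_k$ is left or right proper.
It is also the case when each letter determines how the image of its successor begins, which is the idea of decisiveness in \cite{BCE26,EPS26}.
If $\Gamma_k$ is a forest, as for dendric languages, then it has no non-zero circulation at all.
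The tower is acyclic as soon as one of these situations occurs for infinitely many~$k$.

Theorem~4.1 of \cite{PS22} also covers proper sequences that are not everywhere growing, but these are degenerate.
Indeed, after contraction, suppose that all images under $\sigma_k$ end with~$c_k$, and that $\langle\sigma_{[0,k)}\rangle$ is eventually constant.
For large~$k$, a letter of $A_{k+1}$ with shortest image is mapped to~$c_k$, so $c_k$ has shortest image too; hence $\sigma_k(c_{k+1}) = c_k$.
By induction, each $\sigma_{[k,n)}(a)$ is a power of $c_k$ or ends with~$c_k^{n-k}$, so $\cL_k$ contains all powers of~$c_k$.
If $\cL_k$ is letter-balanced, then no other letter is persistent, and factor-balancedness is immediate.

The level $\cL_0$ can be factor-balanced while the others are not, for instance when $\sigma_0$ identifies all letters.
There is still an exact criterion, and it works word by word.
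Call $v$ \emph{neutral} if $I_{\sigma_{[0,n)}}(z,v) = 0$ for all large $n$ and all circulations $z$ on~$\Gamma_n$.

\begin{theorem} \label{t:words}
Consider a marked tower of finite rank with letter-balanced levels.
Then $\cL_0$ is factor-balanced if and only if every word is neutral.
If $\cL_0$ is uniformly recurrent, then it is balanced w.r.t.\ a given word $v$ if and only if $v$ is neutral.
\end{theorem}

\begin{proof}
Neutrality implies balancedness by Proposition~\ref{p:suff}.
Conversely, in both cases the persistent words of $\cL_0$ have bounded gaps.
Apply Proposition~\ref{p:nec} with $R = 2\liminf_k \#B_k$.
For infinitely many~$n$, we get $I_{\sigma_{[0,n)}}(z,v) = 0$ for all cycles of~$\Gamma_n$, hence for all circulations.
Lemma~\ref{l:push}(c) extends this to all large~$n$.
\end{proof}

Next, we show that one level and very little growth suffice when $\bsigma$ has \emph{finite alphabet rank}, i.e., $\liminf_k \#A_k < \infty$.
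Let $V_k = \bigcap_{n>k} \cM_{\sigma_{[k,n)}} \RR^{A_n}$.
This decreasing intersection is attained for large~$n$, so $\cM_{\sigma_k} V_{k+1} = V_k$.
Thus $\dim V_k$ is non-decreasing and bounded, and we let $k_*$ be the first index at which it is maximal.
We have $k_* = 0$ if $\bsigma$ is constant or has invertible incidence matrices, so part~(a) below extends \cite[Proposition~3.5]{PS22}.

\begin{proposition} \label{p:finite}
Consider a tower of finite alphabet rank in which $\cL_{k_*}$ is letter-balanced.
\begin{enumerate}
\item[(a)] All levels are letter-balanced.
\item[(b)] If $m_n := \max\{|\sigma_{[0,n)}(a)| : a \in A_n \text{ persistent in } \cL_n\}$ is unbounded, then some contraction can be marked so as to have finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $k > k_*$, $\tau = \sigma_{[k_*,k)}$, and write $\bl(w) = (|w|_a)_a$.
Fix $n$ with $V_k = \cM_{\sigma_{[k,n)}} \RR^{A_n}$.
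Each $w \in \cL_k$ is a word of $\sigma_{[k,n)}(\cL_n)$ up to bounded ends, so $\bl(w)$ is at bounded distance from~$V_k$.
We have $\cM_\tau \bl(w) = |\tau(w)|\,\boldsymbol{\mu} + O(1)$, where $\boldsymbol{\mu}$ is the vector of letter frequencies of~$\cL_{k_*}$.
Letting $|w| \to \infty$ shows that $\boldsymbol{\mu} = \cM_\tau \mathbf{g}$ for some $\mathbf{g} \in V_k$.
Since $\cM_\tau$ is injective on~$V_k$, we get $\bl(w) = |\tau(w)|\,\mathbf{g} + O(1)$.
Adding the coordinates gives $|w| = \gamma\,|\tau(w)| + O(1)$, where necessarily $\gamma > 0$.
Hence $\bl(w) = |w|\,\mathbf{g}/\gamma + O(1)$.

(b) Remove from each $A_k$ the letters that are not in~$\cL_k$.
A persistent letter of $\cL_n$ occurs in the image of a persistent letter of~$\cL_{n+1}$, so $m_n$ is non-decreasing and tends to infinity.
Keep infinitely many levels whose alphabets have the same size, and identify these alphabets.
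After passing to a subsequence, each $|\sigma_{[0,n)}(a)|$ is either constant or tends to infinity.
Mark the letters of the second kind, and let $K$ bound the constants.
Discard the first levels, so that $m_n$ and the lengths of all marked letters exceed~$K$.
Then some marked letter is persistent at each level, so we have markings by Lemma~\ref{l:freq}.
Images of unmarked letters contain no marked letter, by the choice of~$K$.
If we thin out the levels once more, then the image of each marked letter at the preceding level is so long that it contains a marked letter.
\end{proof}

The assumption in~(b) cannot simply be omitted.
If $x_0x_1\cdots$ is any infinite word, and $\sigma_k$ maps a new letter $*$ to $*\,x_k$ and fixes the other letters, then $\sigma_{[k,n)}(*) = *\,x_k \cdots x_{n-1}$.
Such sequences put no constraint on the language.

Recall that $\bsigma$ is \emph{primitive} if for each $k$ some $\cM_{\sigma_{[k,n)}}$ is positive.
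It is then everywhere growing, as our languages are infinite, and $\cL_{\bsigma}^{(k)}$ is the language of a minimal two-sided shift $(X_k,T)$.
It is \emph{recognizable} if, for each~$k$, every point of $X_0$ can be written in only one way as $T^j \sigma_{[0,k)}(x)$ with $x \in X_k$ and $0 \le j < |\sigma_{[0,k)}(x_0)|$.
By \cite[Theorem~3.1]{BSTY19}, this holds if $X_0$ is aperiodic and either all incidence matrices are invertible or all alphabets have two letters.

\begin{corollary} \label{c:rec}
Let $\bsigma$ be primitive, recognizable and of finite alphabet rank.
Then $\cL_{\bsigma}$ is factor-balanced if and only if $\cL_{\bsigma}^{(k_*)}$ is letter-balanced and $\Gamma_\infty$ is a forest.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} and Proposition~\ref{p:finite}(a), we only have to show that factor-balancedness passes from $\cL_{\bsigma}$ to~$\cL_{\bsigma}^{(k)}$.
Let $\tau = \sigma_{[0,k)}$.
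The map $(x,j) \mapsto T^j\tau(x)$ is a continuous bijection from a compact space onto~$X_0$.
Hence, for each word~$v$, the image under $\tau$ of the cylinder of $v$ is clopen, and so it is a finite disjoint union of shifted cylinders.
This gives a finite set $U$ of words with
\[
|w|_v = \sum_{u\in U} |\tau(w)|_u + O(1) = \lambda_v\, |\tau(w)| + O(1) \qquad (w \in \cL_{\bsigma}^{(k)}),
\]
where $\lambda_v = \sum_{u\in U}\mu_u$.
Summing over the letters yields $|w| = \lambda\,|\tau(w)| + O(1)$ with $\lambda > 0$.
Thus $|w|_v = (\lambda_v/\lambda)\,|w| + O(1)$.
\end{proof}

On two letters, the Thue--Morse pattern is the only obstruction.
Compare the characterisation of Thue--Morse--Sturmian languages in \cite[Theorem~5.3]{PS22}.

\begin{corollary} \label{c:binary}
Let $\bsigma$ be a primitive sequence on $\{0,1\}$ with $X_0$ aperiodic.
Then $\cL_{\bsigma}$ is factor-balanced if and only if all levels are letter-balanced and, for infinitely many~$k$, either $\sigma_k$ is left or right proper or $\cL_{\bsigma}^{(k)}$ omits a word of length~$2$.
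\end{corollary}

\begin{proof}
The graph $\Gamma_k$ is a forest unless it has all four edges.
So the tower is acyclic if the last condition holds.
Otherwise, $\pi_k$ is an isomorphism between two cycles of length~$4$ for all large~$k$, and $\Gamma_\infty$ is a cycle.
Now apply Corollary~\ref{c:rec} and Proposition~\ref{p:finite}(a).
\end{proof}

For a single substitution, no assumption is needed.

\begin{corollary} \label{c:subst}
Let $\sigma: A^* \to A^*$ be a substitution with $\cL_\sigma$ infinite, and let $B$ be the set of letters $a$ with $|\sigma^n(a)| \to \infty$.
\begin{enumerate}
\item[(a)] If $B$ is a marking of~$\cL_\sigma$, then $\cL_\sigma$ is factor-balanced if and only if it is letter-balanced and the $\pi$-periodic edges of $\Gamma(\cL_\sigma,B)$ form a forest.
\item[(b)] Otherwise, $\cL_\sigma$ is factor-balanced if and only if there is a word $u$ such that all persistent words are factors of powers of~$u$.
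\end{enumerate}
\end{corollary}

\begin{proof}
In~(a), the constant tower is marked by~$B$, and $\Gamma_\infty$ is isomorphic to the subgraph of $\pi$-periodic vertices and edges. Theorem~\ref{t:main} applies.

In~(b), $\cL_\sigma$ contains arbitrarily long words over the bounded letters.
By a result of Ehrenfeucht and Rozenberg~\cite{ER83}, it then contains all powers of some non-empty word~$u$.
If $\cL_\sigma$ is factor-balanced, then persistent words have bounded gaps, so they occur in these powers.
Conversely, if all persistent words of length $|u|+1$ occur in powers of a word~$u$, then each $w \in \cL_\sigma$ splits into boundedly many pieces that are factors of powers of $u$ or have length at most~$|u|$.
Hence, for each~$v$, we have $|w|_v = \mu\,|w| + O(1)$ for some~$\mu$.
\end{proof}

The Pisot substitutions $0 \mapsto 001$, $1 \mapsto 10$ and $0 \mapsto 010$, $1 \mapsto 1001$ both have letter-balanced languages~\cite{Ada03}.
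For the first one, as for Thue--Morse, $\pi$ permutes the four edges of a cycle, so the language is not factor-balanced.
For the second one, $\Gamma$ is the path with edges $01$, $00$, $10$, so the language is factor-balanced.
Here $\pi$ is the identity, hence no power is proper and the junction depends on both letters.
The substitution $0 \mapsto 021$, $1 \mapsto 120$, $2 \mapsto 2$ generates the Thue--Morse words with $2$'s inserted between the letters.
Its language is balanced for length~$2$, but the four links $a2b$ form a $\pi$-periodic cycle.

We close this section with the uniform version.
Its hypothesis is the usual $S$-adic form of linear recurrence; see~\cite{Dur03}.

\begin{theorem} \label{t:uniform}
Consider a tower in which $\cL_0$ is not the language of a periodic word.
Suppose that, for some $K$ and all~$k$, we have $\#A_k \le K$, $\|\sigma_k\| \le K$, and each $\sigma_k(a)$ contains all letters of $A_k$ and all words of length $2$ of~$\cL_k$.
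Then the following are equivalent.
\begin{enumerate}
\item[(i)] For some~$C$, all levels are factor-$C$-balanced.
\item[(ii)] For some $C'$ and~$r$, all levels are letter-$C'$-balanced, and $\pi_{[k,k+r)} z = 0$ for all $k$ and all circulations $z$ on~$\Gamma_{k+r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence is everywhere growing, and all words of length $2$ are persistent at each level.
Since $\langle\sigma_{[0,k+1)}\rangle \ge \|\sigma_{[0,k)}\|$, we have $\|\sigma_{[0,k)}\| \le K \langle\sigma_{[0,k)}\rangle$ for all~$k$.

Assume~(ii).
All levels satisfy the same hypotheses, so it suffices to bound the balance constants of $\cL_0$ in terms of $K$, $C'$ and~$r$.
Given $v \in \cL_0$, take $k$ minimal with $\langle\sigma_{[0,k)}\rangle \ge |v|$; then $\|\sigma_{[0,k)}\| \le K^2|v|$.
The word $v$ occurs in $\sigma_{[0,k)}(w)$ for some $w \in \cL_k$ with $|w| \le 2$, hence in every $\sigma_{[0,k+1)}(a)$.
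So it occurs in every word of $\cL_0$ of length at least $R\,|v|$, where $R = 2K^3$.

Suppose that two occurrences of $v$ are at distance $q$ with $R\,(q+1) \le |v|$.
Then $v$ has period $q$ and contains all words of $\cL_0$ of length $q+1$, so $\cL_0$ is the language of a periodic word, which is excluded.
Thus occurrences of $v$ are at least $|v|/(2R)$ apart.
For $\tau = \sigma_{[0,k+r)}$, the number $G$ in Proposition~\ref{p:suff} is therefore at most $4RK^{r+2}+1$.
By Lemma~\ref{l:push}(c), we have $I_\tau(z,v) = 0$ for all~$z$, and Proposition~\ref{p:suff} gives a constant that does not depend on~$v$.

Assume~(i), and let $(\pi_{[k,k+r)}z)_v \ne 0$ for a circulation $z$ and an edge $v$ of~$\Gamma_k$.
For $k \le n \le k+r$, let $M_n \le C$ be the maximum of $|f_v|$ on the factors of length at least $2$ of the words $\sigma_{[k,n)}(ab)$, $ab \in \cL_n$.
Let $k < n \le k+r$.
Decomposing $\pi_{[n,k+r)}z$ into cycles, we find a cycle $z'$ of $\Gamma_n$ with $(\pi_{[k,n)}z')_v \ne 0$.
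By Lemma~\ref{l:push}(a) and~\eqref{e:cancel}, this integer is equal to $\sum_e z'_e\, f_v(\sigma_{[k,n)}(e))$.
A word $u$ attaining $M_{n-1}$ occurs in every $\sigma_{[k,n)}(a)$, so Lemma~\ref{l:cycle} gives $1 \le 2K\,(M_n - M_{n-1})$.
Hence $r \le 2KC$, and (ii) holds with $C' = C$ and any $r > 2KC$.
\end{proof}

\section{Languages of circular walks} \label{sec:walks}
It remains to see what happens in infinite rank.
We construct two sequences whose graphs are longer and longer cycles.

Let $\ell_k = 2^{k+2}$ and $A_k = \ZZ/\ell_k\ZZ$.
Writing $\ell = \ell_k$, consider the two words over~$\ZZ$
\[
\begin{aligned}
U_k & = (0)\,(1)^2\,(2)^2 \cdots (2\ell-1)^2\,(2\ell), \\
U'_k & = (0)\,(1)\,(2) \cdots (\ell-1)\,(\ell)^2\,(\ell+1)^3\,(\ell+2)^3 \cdots (2\ell-1)^3\,(2\ell),
\end{aligned}
\]
where exponents denote repetition.
Both have length $4\ell$ and contain each residue modulo $\ell$ four times.
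We index their letters by $0 \le j < 4\ell$, so that $U_k(j) = \lceil j/2 \rceil$ and $U'_k(\ell) = \ell$.
For $b \in A_{k+1}$, the residue $\lfloor b/2 \rfloor \in A_k$ is well defined.
Let $\sigma_k(b)$ (resp.\ $\sigma'_k(b)$) be obtained by adding $\lfloor b/2 \rfloor$ to every letter of $U_k$ (resp.\ $U'_k$) and reducing modulo~$\ell$.

\begin{theorem} \label{t:walks}
The sequences $\bsigma$ and $\bsigma'$ are primitive, and all their levels are letter-balanced.
They have the same incidence matrices, the same graphs~$\Gamma_k$ and the same maps~$\pi_k$, and they are not acyclic.
All languages $\cL_{\bsigma}^{(k)}$ are factor-balanced, whereas $\cL_{\bsigma'}$ is not balanced for length~$2$.
\end{theorem}

\begin{proof}
All entries of the incidence matrices are equal to~$4$, which gives primitivity and letter-balancedness.
Call a word over $A_k$ a \emph{walk} if its factors of length $2$ are all of the form $aa$ or $a(a{+}1)$.
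A walk $w$ lifts to a sequence of integers $\tilde{w}_0, \tilde{w}_1, \dots$ with increments $0$ and~$1$; let $\Delta(w)$ be the sum of the increments.
If $w$ is a walk over~$A_{k+1}$, then $x = \sigma_k(w)$ is a walk with lift
\begin{equation} \label{e:lift}
\tilde{x}_{4\ell_k i + j} = \lfloor \tilde{w}_i/2 \rfloor + 2\ell_k\, i + U_k(j) \qquad (0 \le j < 4\ell_k),
\end{equation}
and similarly for~$\sigma'_k$.
So all levels consist of walks.
Every $aa$ and every $a(a{+}1)$ occurs in the image of each letter.
Thus, for both sequences, $\Gamma_k$ is a cycle of length~$2\ell_k$, and $\pi_k(bb') = \lfloor b/2\rfloor \lfloor b'/2\rfloor$.
Let $z^{(k)}$ be the circulation with value $1$ on the edges $a(a{+}1)$ and $-1$ on the edges~$aa$.
The edge $a(a{+}1)$ has a single preimage, of value~$1$, and the three preimages of $aa$ have values $-1,1,-1$.
Hence $\pi_k z^{(k+1)} = z^{(k)}$, and the towers are not acyclic.

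Let $\nu_k = \sum_{m\ge k} 2\prod_{i=k}^{m} (4\ell_i)^{-1}$, so that $4\ell_k\nu_k = 2 + \nu_{k+1}$ and $0 < \nu_k \le 1/\ell_k$.
For a lifted walk $x$ over~$A_k$, put $\delta_x(t) = \tilde{x}_t/\ell_k - \nu_k t$.
In the situation of~\eqref{e:lift}, we have
\[
\delta_x(4\ell_k i + j) = \delta_w(i) + \frac{U_k(j) - j/2}{\ell_k} - \theta, \qquad \theta = \frac{\tilde{w}_i/2 - \lfloor \tilde{w}_i/2 \rfloor}{\ell_k} + \frac{\nu_{k+1}\, j}{4\ell_k} \in \Big[0, \frac{1}{\ell_k}\Big].
\]
Iterate this for $x = \sigma_{[k,n)}(a)$, and write a position of $x$ as $t = \sum_{m=k}^{n-1} j_m \prod_{i=k}^{m-1} 4\ell_i$ with $0 \le j_m < 4\ell_m$.
We obtain
\begin{equation} \label{e:digits}
\delta_x(t) = \frac{\tilde{a}}{\ell_n} + \sum_{m=k}^{n-1} \bigg(\frac{U_m(j_m) - j_m/2}{\ell_m} - \theta_m\bigg), \qquad 0 \le \theta_m \le \frac{1}{\ell_m},
\end{equation}
and the same formula with $U'_m$ for~$\bsigma'$.

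For~$\bsigma$, the sum in~\eqref{e:digits} is at most $\sum_{m\ge k} 3/(2\ell_m) = 3/\ell_k$ in absolute value.
Hence $\Delta(w) = \ell_k\nu_k\,|w| + O(1)$ on~$\cL_{\bsigma}^{(k)}$.
For a walk, we have
\[
|w|_{a(a+1)} = \Delta(w)/\ell_k + O(1), \qquad |w|_{aa} = |w|_a - |w|_{a(a+1)} + O(1).
\]
So all levels are balanced for length~$2$.
For an everywhere growing sequence, this implies that all levels are factor-balanced, by \cite[Theorem~4.4]{PS22}.

For~$\bsigma'$, suppose that $\cL_{\bsigma'}$ is balanced for length~$2$.
Then $\Delta(w) = \sum_a |w|_{a(a+1)} = \lambda\,|w| + O(1)$ for some~$\lambda$.
Let $x = \sigma'_{[0,n)}(a)$.
By~\eqref{e:digits}, we have $\delta_x(t) - \delta_x(0) = O(n)$ for all~$t$, while $|x| \ge 16^n$; this forces $\lambda = \ell_0\nu_0$.
Hence $\delta_x(t) - \delta_x(0)$ is bounded independently of $n$ and~$t$.
But the position $t$ with digits $j_m = \ell_m$ satisfies $\delta_x(t) - \delta_x(0) \ge n/2 - \sum_m 1/\ell_m = (n-1)/2$, a contradiction.
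\end{proof}

The common limit graph of $\bsigma$ and $\bsigma'$ is a forest, by Theorem~\ref{t:main} applied to~$\bsigma$.
Thus, in infinite rank, $\bsigma$ shows that (ii) does not imply~(i) in that theorem, and $\bsigma'$ shows that (iii) does not imply~(ii).
More generally, no condition on the incidence matrices, the graphs and their maps can characterise factor-balancedness among towers with letter-balanced levels.
By inserting identity substitutions, we can make $\#A_k$ tend to infinity as slowly as we wish, so finite rank cannot be replaced by any growth bound on the alphabets.

\begin{thebibliography}{BCD{+}21}

\bibitem[Ada03]{Ada03}
B.~Adamczewski, \emph{Balances for fixed points of primitive substitutions}, Theoret. Comput. Sci. \textbf{307} (2003), 47--75.

\bibitem[BC19]{BC19}
V.~Berth\'e and P.~Cecchi Bernales, \emph{Balancedness and coboundaries in symbolic systems}, Theoret. Comput. Sci. \textbf{777} (2019), 93--110.

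\bibitem[BCD{+}21]{BCDLPP21}
V.~Berth\'e, P.~Cecchi Bernales, F.~Durand, J.~Leroy, D.~Perrin, and S.~Petite, \emph{On the dimension group of unimodular $\mathcal{S}$-adic subshifts}, Monatsh. Math. \textbf{194} (2021), 687--717.

\bibitem[BCE26]{BCE26}
V.~Berth\'e, P.~Cecchi Bernales, and B.~Espinoza, \emph{Continuous eigenvalues of minimal subshifts via $S$-adic representations and coboundaries}, 2026, arXiv:2602.04833.

\bibitem[BD08]{BD08}
M.~Barge and B.~Diamond, \emph{Cohomology in one-dimensional substitution tiling spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2183--2191.

\bibitem[Bow26]{Bow26}
H.~Bowley, \emph{Uniform factor-balancedness in Arnoux--Rauzy words}, 2026, arXiv:2609.33919.

\bibitem[BSTY19]{BSTY19}
V.~Berth\'e, W.~Steiner, J.~M. Thuswaldner, and R.~Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2896--2931.

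\bibitem[CS06]{CS06}
A.~Clark and L.~Sadun, \emph{When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 69--86.

\bibitem[Dur03]{Dur03}
F.~Durand, \emph{Corrigendum and addendum to ``Linearly recurrent subshifts have a finite number of non-periodic subshift factors''}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 663--669.

\bibitem[EPS26]{EPS26}
B.~Espinoza, P.~Popoli, and M.~Stipulanti, \emph{Factor-balancedness, linear recurrence, and factor complexity}, 2026, arXiv:2602.03746.

\bibitem[ER83]{ER83}
A.~Ehrenfeucht and G.~Rozenberg, \emph{Repetition of subwords in D0L languages}, Inform. and Control \textbf{59} (1983), 13--35.

\bibitem[GH55]{GH55}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ., vol.~36, Providence, RI, 1955.

\bibitem[MH40]{MH40}
M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. \textbf{62} (1940), 1--42.

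\bibitem[PS22]{PS22}
L.~Poirier and W.~Steiner, \emph{Factor-balanced $S$-adic languages}, arXiv:2211.14076; statements are numbered as in the version of November 2022.

\bibitem[Rus16]{Rus16}
D.~Rust, \emph{An uncountable set of tiling spaces with distinct cohomology}, Topology Appl. \textbf{205} (2016), 58--81.

\end{thebibliography}
\end{document}
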